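\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\K{\mathbb K}
\def\F{\mathbb F}
\def\LL{\mathbb L}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Hypersurfaces of Euclidean space with constant mean curvature generated by translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a hypersurface of $\R^{n+1}$ with non-zero constant mean curvature, swept out by translating an arbitrary submanifold of codimension two along an arbitrary curve, is cylindrical. In particular, for every $n\geq2$, circular cylinders are the only sums of $n$ space curves with non-zero constant mean curvature.
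\end{abstract}

\section{Introduction and statement of the result}

We study the following question in the local theory of hypersurfaces:
\begin{quote}{\it Which hypersurfaces of $\R^{n+1}$ with non-zero constant mean curvature are swept out by the translates of a fixed submanifold?}
\end{quote}

Surfaces described by the translational motion of a curve are a classical subject, treated at length by Darboux \cite[Livre I]{da}. The construction makes sense in every dimension $n\geq2$.

\begin{definition}\label{d1}
Let $N$ be a connected manifold of dimension $n-1$ and $I$ an interval. A translation hypersurface $M$ is an immersion of the form
$$\Psi:N\times I\rightarrow\R^{n+1},\qquad \Psi(p,t)=f(p)+\alpha(t),$$
where $f:N\rightarrow\R^{n+1}$ and $\alpha:I\rightarrow\R^{n+1}$ are of class $C^\infty$.
\end{definition}

This class contains the sums $\alpha_1(t_1)+\dots+\alpha_n(t_n)$ of $n$ space curves, the graphs $x_{n+1}=g(x_1,\dots,x_{n-1})+h(x_n)$, and the hypersurfaces whose sections by a family of parallel hyperplanes are translates of one another. In the literature the name is often reserved for the much smaller class of graphs
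\begin{equation}\label{graph}
x_{n+1}=h_1(x_1)+\dots+h_n(x_n).
\end{equation}

There are many minimal translation hypersurfaces. In $\R^3$, Scherk's surface \cite{sc} and the helicoid belong to a family which was determined in \cite{lp,hl}. The minimal graphs (\ref{graph}) were found in \cite{dvz}. In $\C^k\times\R$, the superposition of helicoids $x_{2k+1}=\sum a_j\arg z_j$ is minimal (see \cite{ho}), and it is a sum of $2k$ helices.

For constant mean curvature $H\neq0$ there are two evident examples. Given a linear subspace $V\neq0$ and a hypersurface $M_0\subset V^\perp$ with constant mean curvature, we can sweep out $M_0\times V$ along a curve contained in $V$. We can also sweep out the circular cylinder $\mathbb S^1\times\R^{n-1}$ by moving one of its rulings. The closest earlier results that we know are these:
\begin{enumerate}
\item For $n=2$, a graph (\ref{graph}) with constant $H\neq0$ is part of a circular cylinder (Liu \cite{li}).
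\item The graphs (\ref{graph}) with constant $H\neq0$ are cylinders in every dimension (Chen, Sun and Tang \cite{cst}; see also Seo \cite{se}).
\item For $n=2$, the sum of a plane curve and a space curve with constant $H\neq0$ is part of a circular cylinder (Hasanis \cite{ha}).
\end{enumerate}

We answer the question in all dimensions, with no assumption on $f$ or $\alpha$.

\begin{theorem}\label{t1}
Let $\Psi(p,t)=f(p)+\alpha(t)$ be a translation hypersurface $M$ of $\R^{n+1}$ with constant mean curvature $H\neq0$. Then one of the following holds:
\begin{enumerate}
\item[(i)] The linear span $V$ of the vectors $\alpha'(t)$, $t\in I$, is tangent to $M$ at every point. Thus $M$ is locally a product $M_0\times V$.
\item[(ii)] $M$ is part of a circular cylinder $\mathbb S^1\times\R^{n-1}$ of radius $1/(n|H|)$, and $f(N)$ lies in an affine $(n-1)$-plane parallel to the rulings.
\end{enumerate}
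\end{theorem}

\begin{corollary}\label{c1}
A sum of $n$ space curves which is a hypersurface of $\R^{n+1}$ with non-zero constant mean curvature is part of a circular cylinder $\mathbb S^1\times\R^{n-1}$.
\end{corollary}

The minimal examples above show that the hypothesis $H\neq0$ is necessary. We do not classify the minimal translation hypersurfaces for $n\geq3$.

For $n\geq3$ the unknown $f$ depends on several variables, so the problem does not reduce to ordinary differential equations. We work instead with the length $r$ and the polar angle $\theta$ of the component of $\alpha'$ normal to $N$. We regard the mean curvature equation as an identity in the ring generated by the functions of $t$ and the functions of $p$. Comparing orders of poles in this ring forces $\theta$ and $r$ to have separated variables.

The paper is organized as follows. In Sec.~\ref{s2} we derive the structure equations and prove an algebraic lemma. In Sec.~\ref{s3} we treat the case where $\theta$ and $r$ have separated variables. In Sec.~\ref{s4} we reduce the general case to this one and prove Th.~\ref{t1}.

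\section{Preliminaries}\label{s2}

We give $N$ the metric induced by $f$, and write $\nabla$ for its connection and gradient. Let $B$ be the second fundamental form of $f$, let $m=\tr B$, and let $S_\eta$ be the shape operator of a normal vector $\eta$. Take a local orthonormal normal frame $\{n_1,n_2\}$, with connection form $\omega=\langle dn_1,n_2\rangle$ and dual vector field $\omega^\sharp$. Since $\Psi$ is an immersion, we can write
$$\alpha'(t)=x+re,\qquad e=\cos\theta\, n_1+\sin\theta\, n_2,$$
where $x=x(p,t)$ is tangent to $N$, $r=r(p,t)>0$ and $\theta=\theta(p,t)$. The unit normal of $M$ is
$$\nu=-\sin\theta\, n_1+\cos\theta\, n_2,$$
and $e_t=\theta_t\nu$, $\nu_t=-\theta_te$.

The derivative of $\alpha'(t)$ along a vector $X$ tangent to $N$ is zero. Its tangent and normal parts give
\begin{equation}\label{e1}
\nabla_Xx=rS_eX,\qquad B(X,x)=-X(r)\,e-r\big(X(\theta)+\omega(X)\big)\nu.
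\end{equation}
Put
$$w=re^{i\theta}=\langle\alpha',n_1\rangle+i\langle\alpha',n_2\rangle,\qquad \beta=\langle B,n_1\rangle+i\langle B,n_2\rangle.$$
Then the second equation of (\ref{e1}) reads
\begin{equation}\label{e2}
\beta(X,x)=-X(w)-i\omega(X)w.
\end{equation}
We will also use the Ricci equation of $f$,
\begin{equation}\label{ricci}
d\omega(X,Y)=\langle S_eY,S_\nu X\rangle-\langle S_eX,S_\nu Y\rangle.
\end{equation}

The tangent space of $M$ is the orthogonal sum $TN\oplus\R e$. On $TN$, the second fundamental form of $M$ is $\langle B,\nu\rangle$. Since $d\Psi(\partial_t-x)=re$, its value on $(e,e)$ is $(\theta_t-x(\theta)-\omega(x))/r$. Hence, with $c=nH\neq0$, the mean curvature equation is
\begin{equation}\label{cmc}
\theta_t-x(\theta)=\omega(x)+r\kappa,\qquad\mbox{where }\kappa=c-\langle m,\nu\rangle.
\end{equation}

\medskip\noindent{\bf Convention.} We fix a point $(p_0,t_0)$ where $\nu_t\neq0$. We take $t_0=0$ and coordinates $p=(p_1,\dots,p_{n-1})$ centered at $p_0$, and we choose $n_1=e(\cdot,0)$. Thus
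$$\theta(p,0)=0,\qquad \theta_t(0,0)\neq0.$$
Up to the end of the proof of Lemma \ref{l42}, every function is replaced by its Taylor series at this point, and every identity is one between formal power series. The equations above remain valid, so no analyticity of $f$ or $\alpha$ is needed. Our aim is to show that $B(p_0)=0$.

\medskip
We will compare two values of the parameter of $\alpha$. Let $s$ be a new variable, and let a tilde indicate that $t$ has been replaced by $s$.

\begin{lemma}\label{l21}
Suppose that $\theta$ does not depend on $p$, and put $\psi=\tilde\theta-\theta$. Then
\begin{align}
\sin\psi\; x(\tilde r)&=r\,\omega(\tilde x)-\tilde r\,\omega(x)\cos\psi,\label{a1}\\
\sin\psi\; \tilde x(r)&=r\,\omega(\tilde x)\cos\psi-\tilde r\,\omega(x),\label{a2}
\end{align}
and
\begin{equation}\label{a3}
\tilde x(r\kappa)-x(\tilde r\tilde\kappa)=2\cos\psi\;\omega(r\nabla\tilde r-\tilde r\nabla r)-\sin\psi\,\big(\langle\nabla r,\nabla\tilde r\rangle+3r\tilde r|\omega|^2\big).
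\end{equation}
\end{lemma}

\begin{proof}
By (\ref{e1}),
\begin{equation}\label{sx}
S_ex=-\nabla r,\qquad S_\nu x=-r\omega^\sharp,
\end{equation}
and the same holds with tildes. Since $\tilde e=\cos\psi\,e+\sin\psi\,\nu$ and $\tilde\nu=-\sin\psi\,e+\cos\psi\,\nu$, we obtain
\begin{align*}
S_\nu\tilde x&=-\sin\psi\,\nabla\tilde r-\tilde r\cos\psi\,\omega^\sharp,\\
S_e\tilde x&=-\cos\psi\,\nabla\tilde r+\tilde r\sin\psi\,\omega^\sharp,\\
S_{\tilde e}x&=-\cos\psi\,\nabla r-r\sin\psi\,\omega^\sharp.
\end{align*}
The symmetry $\langle S_\nu\tilde x,x\rangle=\langle S_\nu x,\tilde x\rangle$ is (\ref{a1}), and exchanging $s$ and $t$ gives (\ref{a2}).

By (\ref{cmc}), $\omega(x)+r\kappa=\theta'$ does not depend on $p$. Therefore
$$\tilde x(r\kappa)-x(\tilde r\tilde\kappa)=x(\omega(\tilde x))-\tilde x(\omega(x))=d\omega(x,\tilde x)+\omega([x,\tilde x]).$$
From (\ref{ricci}), and from $[x,\tilde x]=\tilde rS_{\tilde e}x-rS_e\tilde x$, we find
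\begin{align*}
d\omega(x,\tilde x)&=\cos\psi\;\omega(r\nabla\tilde r-\tilde r\nabla r)-\sin\psi\,\big(\langle\nabla r,\nabla\tilde r\rangle+r\tilde r|\omega|^2\big),\\
\omega([x,\tilde x])&=\cos\psi\;\omega(r\nabla\tilde r-\tilde r\nabla r)-2\sin\psi\;r\tilde r|\omega|^2.
\end{align*}
Their sum is (\ref{a3}).
\end{proof}

We turn to the algebraic tool. Let $\K$ and $\F$ be any two fields containing $\C$. The ring $R=\K\otimes_\C\F$ is an integral domain, because $\C$ is algebraically closed. We call an element of the form $a\otimes b$ a \emph{product}. A \emph{place} of $R$ is a prime ideal $\p$ such that $R_\p$ is a discrete valuation ring, and $\ord_\p$ denotes the corresponding valuation of $\Frac R$.

We use the units theorem of Rosenlicht and Sweedler \cite{ro,sw}: if $A_1$ and $A_2$ are integral domains over $\C$, then every unit of $A_1\otimes_\C A_2$ has the form $a_1\otimes a_2$. The argument for the third item below is a standard one in differential algebra; see \cite[Ch.~1]{ps}.

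\begin{lemma}\label{l22}
\begin{enumerate}
\item If $0\neq g\in\Frac R$ has order zero at every place, then $g$ is a product. In particular, an element of $R$ which is not a product belongs to some place.
\item A $\C$-linear derivation $D$ of $\K$ or of $\F$ acts on $R$ and on each $R_\p$. For every place $\p$ and every $g\neq0$, we have $\ord_\p(Dg/g)\geq-1$.
\item If $D$ is a derivation of $\K$ with kernel $\C$, and $\pi$ is a uniformizer at a place $\p$, then $D\pi$ is a unit of $R_\p$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item Choose a subfield $\K_0\subset\K$, finitely generated over $\C$, such that $g\in\Frac R_0$, where $R_0=\K_0\otimes\F$. The ring $R_0$ is a localization of the coordinate ring of a smooth variety over $\F$, so it is a normal Noetherian domain. Let $\q$ be a prime of height one of $R_0$, with uniformizer $\pi$ and residue field $k(\q)$. We claim that $\ord_\q$ is the restriction of the valuation of a place of $R$.

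The ring $R\otimes_{R_0}k(\q)=\K\otimes_{\K_0}k(\q)$ is non-zero, and it is reduced because the characteristic is zero. Its localization at a minimal prime is therefore a field. If $\p$ is the corresponding prime of $R$, this says that $\pi$ generates the maximal ideal of $R_\p$.

A non-zero $h\in R$ lies in $R_1=\K_1\otimes\F$ for some finitely generated field $\K_1\supset\K_0$. The local ring $A=(R_1)_{\p\cap R_1}$ is Noetherian, and $R_\p$ is faithfully flat over $A$, so $\pi^jR_\p\cap A=\pi^jA$. By Krull's intersection theorem, $h\notin\pi^jR_\p$ for large $j$. Thus $\bigcap_j\pi^jR_\p=0$, and $R_\p$ is a discrete valuation ring with uniformizer $\pi$. This proves the claim.

It follows that $\ord_\q g=0$ for all $\q$. Hence $g$ is a unit of $R_0$, and the units theorem applies.

\item We let $D$ act as zero on the other factor, and extend it to $R_\p$ by the quotient rule. If $g=\varepsilon\pi^k$ with $\varepsilon$ a unit, then $Dg/g=kD\pi/\pi+D\varepsilon/\varepsilon$.

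\item Otherwise $D\p\subset\p$. Take a non-zero element $h=\sum_{j=1}^la_j\otimes b_j$ of $\p$ with $l$ minimal. The $b_j$ are linearly independent over $\C$, and after multiplying by $a_1^{-1}$ we may assume $a_1=1$. Then $Dh\in\p$ has fewer than $l$ terms, so $Dh=0$ and all $a_j$ are in $\C$. Thus $h$ is a non-zero element of the field $\F$, which cannot belong to $\p$.\qedhere
\end{enumerate}
\end{proof}

\section{A particular case of Theorem \ref{t1}}\label{s3}

We keep the convention of Sec.~\ref{s2}, and we first assume that the variables are separated.

\begin{proposition}\label{p31}
Suppose that $\theta=\theta(t)$ and $r=z(p)\rho(t)$. Then $B=0$.
\end{proposition}

\begin{proof}
Since $r(0,0)>0$, the series $z$ and $\rho$ are invertible. In (\ref{a1}) we set $t=0$ and then rename $s$ as $t$. With $x_0=x(\cdot,0)$ and $r_0=r(\cdot,0)$, we obtain
$$\frac{\omega(x)}{r}=\frac{\omega(x_0)}{r_0}\cos\theta+\frac{x_0(z)}{r_0z}\sin\theta.$$
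The function $\langle m,\nu\rangle$ is also a combination of $\cos\theta$ and $\sin\theta$ with coefficients depending only on $p$. So Eq.~(\ref{cmc}), divided by $\rho$, has the form
$$\frac{\theta'}{\rho}=cz(p)+P(p)\cos\theta+Q(p)\sin\theta.$$
The left-hand side does not depend on $p$, and $1$, $\cos\theta$, $\sin\theta$ are linearly independent because $\theta'(0)\neq0$. Since $c\neq0$, we conclude that $z$ is constant, that is, $\nabla r=0$.

Now the left-hand sides of (\ref{a1}) and (\ref{a2}) vanish. Eliminating $\omega(\tilde x)$ gives $\tilde r\,\omega(x)\sin^2\psi=0$, hence $\omega(x)=0$. By (\ref{cmc}), $r\kappa=\theta'$, and so (\ref{a3}) reduces to
$$3r\tilde r\sin\psi\,|\omega|^2=0.$$
In an orthonormal frame, $|\omega|^2$ is a sum of squares of real series. Thus $\omega=0$.

From $r\kappa=\theta'$ we also see that $\langle m,\nu\rangle$ does not depend on $p$. Differentiating with respect to $t$, the same is true of $\langle m,e\rangle=\tr S_e$. Since $e$ is parallel in the normal bundle of $N$, the Codazzi equation reads $(\nabla_XS_e)Y=(\nabla_YS_e)X$. By (\ref{sx}) we have $S_ex=0$. Differentiating this and using (\ref{e1}), we get
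$$0=\nabla_X(S_ex)=(\nabla_xS_e)X+rS_e^2X.$$
Taking the trace,
$$0=x(\tr S_e)+r|S_e|^2=r|S_e|^2.$$
Hence $S_e=0$. The derivative of this identity with respect to $t$ is $\theta'S_\nu=0$, and therefore $B=0$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s4}

We show that the hypotheses of Prop.~\ref{p31} always hold. Let
$$\K=\C((t)),\qquad \F=\Frac\C[[p_1,\dots,p_{n-1}]],\qquad R=\K\otimes_\C\F.$$
Multiplication embeds $R$ in $\Frac\C[[t,p]]$, and we identify $R$ with its image. The series $w$, $\bar w$, $\omega(x)$, the components of $x$, and
$$r\langle m,\nu\rangle=\langle\alpha',n_1\rangle\langle m,n_2\rangle-\langle\alpha',n_2\rangle\langle m,n_1\rangle$$
are linear in $\alpha'(t)$ with coefficients depending on $p$. So they belong to $R$. In particular, $x$ and $\delta=\partial_t-x$ are derivations of $R$. Equation (\ref{cmc}) can be written as
\begin{equation}\label{cmc2}
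\frac{1}{2i}\left(\frac{\delta w}{w}-\frac{\delta\bar w}{\bar w}\right)=cr+\omega(x)-r\langle m,\nu\rangle.
\end{equation}
Because $c\neq0$, this shows that
\begin{equation}\label{square}
r\in\Frac R,\qquad w\bar w=r^2.
\end{equation}
We put $u=e^{i\theta}=w/r\in\Frac R$.

\begin{lemma}\label{l41}
The series $\theta$ does not depend on $p$.
\end{lemma}

\begin{proof}
Let $\p$ be a place of $R$ with uniformizer $\pi$, and let $k=\ord_\p w\geq0$ and $l=\ord_\p\bar w\geq0$. By (\ref{square}), $k+l$ is even and $r\in R_\p$. We claim that $k=l$.

Suppose that $k>l$. Then $k\geq2$. By (\ref{e2}), $\beta(\partial_{p_j},x)\in\pi^{k-1}R_\p$ for every $j$, and hence $\beta(x_t,x)\in\pi^{k-1}R_\p$. Now differentiate (\ref{e2}) with respect to $t$ for fixed $X$, and then put $X=x$. Since $\beta$ is symmetric and does not depend on $t$, we obtain
$$x(w_t)+i\omega(x)w_t=-\beta(x_t,x)\in\pi^{k-1}R_\p.$$
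Write $w=\varepsilon\pi^k$ with $\varepsilon$ a unit. Then $w_t\in\pi^{k-1}R_\p$ and
$$x(w_t)\equiv k(k-1)\,\varepsilon\,\pi_t\,x(\pi)\,\pi^{k-2}\pmod{\pi^{k-1}R_\p}.$$
By Lemma \ref{l22}(3), $\pi_t$ is a unit. It follows that $x(\pi)\in\pi R_\p$, so $\delta\pi=\pi_t-x(\pi)$ is a unit. Modulo $R_\p$, the left-hand side of (\ref{cmc2}) equals
$$\frac{k-l}{2i}\,\frac{\delta\pi}{\pi},$$
which has a pole. But the right-hand side belongs to $R_\p$, a contradiction. The case $l>k$ is excluded in the same way, using the complex conjugate of (\ref{e2}).

Thus $\ord_\p u=(k-l)/2=0$ at every place. By Lemma \ref{l22}(1), $u$ is a product, so $i\theta_t=u_t/u$ does not depend on $p$. Since $\theta(p,0)=0$, neither does $\theta$.
\end{proof}

As a consequence, $u\in\K\setminus\C$ and $r=w/u\in R$.

\begin{lemma}\label{l42}
We have $r=z(p)\rho(t)$ for two real power series $z$ and $\rho$.
\end{lemma}

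\begin{proof}
If $r$ is a product, then $r_t/r$ does not depend on $p$, and we can take $z=r(p,0)$ and $\rho=r(0,t)/r(0,0)$. So suppose that $r$ is not a product. By Lemma \ref{l22}(1), $r$ belongs to a place $\p$ of $R$. Its residue field $\LL$ contains copies of $\K$ and $\F$.

Let $\tilde\K=\C((s))$. All the terms of the identities in Lemma \ref{l21} belong to $\tilde\K\otimes R\subset\Frac\C[[s,t,p]]$. We expand the derivatives in these identities by the Leibniz rule, and then apply the homomorphism
$$\tilde\K\otimes R\longrightarrow R'=\tilde\K\otimes\LL,$$
keeping the same symbols for the images. It sends $r$ to zero. It is injective on $\tilde\K\otimes\F$ and on $\tilde\K\otimes\K$, so $\tilde r$ and $\sin\psi$ remain non-zero. By (\ref{cmc}), $\omega(x)=\theta'$ in $R'$. Hence (\ref{a1}) and (\ref{a2}) become
$$x(\tilde r)=-\frac{\tilde r\,\theta'\cos\psi}{\sin\psi},\qquad \tilde x(r)=-\frac{\tilde r\,\theta'}{\sin\psi},$$
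and (\ref{a3}) becomes
$$\kappa\,\tilde x(r)-\tilde\kappa\,x(\tilde r)-\tilde r\,x(\tilde\kappa)=-2\tilde r\cos\psi\;\omega(\nabla r)-\sin\psi\,\langle\nabla r,\nabla\tilde r\rangle.$$
Substituting and dividing by $\tilde r$, we arrive at the following identity in $\Frac R'$:
\begin{equation}\label{key}
\theta'\,\frac{\tilde\kappa\cos\psi-\kappa}{\sin\psi}=x(\tilde\kappa)-2\cos\psi\;\omega(\nabla r)-\sin\psi\,\frac{\langle\nabla r,\nabla\tilde r\rangle}{\tilde r}.
\end{equation}

The element $\tilde u+u=\tilde u\otimes1+1\otimes u$ of $R'$ is not a product, because neither $\tilde u$ nor $u$ is in $\C$. By Lemma \ref{l22}(1), it belongs to a place $\p'$ of $R'$. Modulo $\p'$ we have $e^{i\psi}=\tilde u/u\equiv-1$, that is, $\cos\psi\equiv-1$ and $\sin\psi\equiv0$. Since
$$\tilde\kappa=c+\sin\psi\,\langle m,e\rangle-\cos\psi\,\langle m,\nu\rangle,$$
we get
$$\tilde\kappa\cos\psi-\kappa\equiv-2c\neq0\pmod{\p'}.$$
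Moreover, $\theta'$ is a non-zero element of $\LL$. So the left-hand side of (\ref{key}) has a pole at $\p'$.

On the right-hand side, the first two terms belong to $R'$. In the third,
$$\frac{\langle\nabla r,\nabla\tilde r\rangle}{\tilde r}=\sum_jy_j\frac{\partial_{p_j}\tilde r}{\tilde r},\qquad y_j\in\LL.$$
In characteristic zero, the derivation $\partial_{p_j}$ of $\F$ extends to a derivation $D_j$ of $\LL$, and $\partial_{p_j}\tilde r=D_j\tilde r$ because $\tilde r\in\tilde\K\otimes\F$. By Lemma \ref{l22}(2), the above sum has order at least $-1$ at $\p'$, while $\ord_{\p'}\sin\psi\geq1$. Hence the right-hand side of (\ref{key}) has no pole at $\p'$, a contradiction.
\end{proof}

We now return to smooth functions and finish the proof of Th.~\ref{t1}. If $\nu_t$ vanishes identically, then $\nu$ depends only on $p$ and $\langle\nu(p),\alpha'(t)\rangle=0$ for all $p$ and $t$. This is case (i).

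Otherwise there are $t_0\in I$ and a connected open set $N_0\subset N$ such that $\nu_t\neq0$ on $N_0\times\{t_0\}$. At each of these points, Lemmas \ref{l41} and \ref{l42} and Prop.~\ref{p31} give $B=0$. So $f(N_0)$ is an open subset of an affine $(n-1)$-plane. Let $\Pi$ be the orthogonal projection onto the $2$-plane normal to it, and fix $p_0\in N_0$. Then $\Psi(N_0\times I)$ lies in the cylinder over the regular plane curve $\Pi f(p_0)+\Pi\alpha$. This curve has curvature $|c|$, so it is an arc of a circle of radius $1/(n|H|)$.

Hypersurfaces with constant mean curvature are real analytic and $N\times I$ is connected, so all of $M$ lies in the same circular cylinder. For every $p\in N$, the translated arc $\Pi f(p)+\Pi\alpha$ then lies on the same circle. An arc determines the center of its circle, hence $\Pi f(p)=\Pi f(p_0)$. This is case (ii), and Th.~\ref{t1} is proved.\qed

\begin{proof}[Proof of Cor.~\ref{c1}]
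Since $H\neq0$, the Gauss map is not constant, so $\partial\nu/\partial t_j\neq0$ somewhere for some $j$. Apply Th.~\ref{t1} with $\alpha=\alpha_j$ and with $f$ the sum of the other curves. In case (i) the Gauss map does not depend on $t_j$, so case (ii) holds.
\end{proof}

\end{document}
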